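\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\overline{B}}

\begin{document}

\title[Derivations and the spectra of their values]{A short proof that derivations of von Neumann algebras are identified by the spectra of their values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v sar, Magajna and \v Spenko proved that if elements $a,b$ of a von Neumann algebra $B$ satisfy $\s([b,x])\subseteq\s([a,x])\cup\{0\}$ for all $x\in B$, then $b-p_1a+p_2a$ is central for some orthogonal central projections $p_1,p_2$. We give a short proof, based on the spectral theorem and Kadison's transitivity theorem, which does not distinguish between types of von Neumann algebras. A small change in the argument extends the result to arbitrary derivations of unital $C^*$-algebras.
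\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} 46L57, 46L10, 47B47.}
\maketitle

\section{Introduction}

Let $\s(x)$ denote the spectrum of an element $x$ of a Banach algebra $B$. Kaplansky's problem on spectrum preserving maps \cite{K} has led to the question of how far a linear map on $B$ is determined by the spectra of its values. For the maps $x\mapsto ax$ this was studied in \cite{BS,ABESV,TSB}. In particular, elements of a unital $C^*$-algebra $B$ satisfy $\s(bx)\subseteq\s(ax)\cup\{0\}$ for all $x\in B$ exactly when $b=pa$ for a central projection $p$ of the second dual of $B$ \cite[Theorem 2.3]{ABESV}. Bre\v sar, Magajna and \v Spenko \cite{BMS} took up the question for derivations $d$ and $g$, under the condition
\begin{equation}\label{S}\tag{S}
\s(g(x))\subseteq\s(d(x))\cup\{0\}\quad\text{for all $x\in B$.}
\end{equation}

This condition holds if $g=0$ or $g=d$. It also holds if $g=-d$ and $d$ is implemented by an idempotent \cite[Lemma 2.1]{BMS}. The main result of \cite{BMS}, Theorem 4.4 there, states that a von Neumann algebra on which \eqref{S} holds is a direct sum of three algebras, on which $g=0$, $g=d$ and $g=-d$, respectively. The original proof, the only one known to us, has two cases. Type I algebras are represented by operator valued functions on Stonean spaces and handled with rank one operators and Baire's theorem. For algebras without a type I summand the proof uses Glimm's ideals \cite{Glimm}, a description of spectra modulo these ideals, Magajna's reflexivity theorem \cite{Mag}, and a separate computation of the possible proportionality constants.

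We replace both cases by one calculation. In an arbitrary irreducible representation we imitate a square-zero operator of rank one by a sequence of elements $x_n\in B$. All the elements $g(x_n)$ have a prescribed eigenvalue, while the elements $d(x_n)$ satisfy a cubic equation in the limit. Thus \eqref{S} turns into a scalar identity $\beta(\beta-\alpha)(\beta+\alpha)=0$, whose three factors are the three alternatives of the theorem.

Two ideas are borrowed. Testing \eqref{S} on square-zero operators of rank one comes from the proof of \cite[Theorem 3.1]{BMS}, which concerns primitive algebras with nonzero socle. The way we cut down an element by a spectral projection is a simple form of the excision of pure states, due to Akemann, Anderson and Pedersen \cite[Proposition 2.2]{AAP}. Neither result is assumed below.

Section 2 contains the cubic equation, and Section 3 the proof of the theorem. Section 4, which is not needed for that proof, is a supplement on general $C^*$-algebras. For these, \cite[Section 5]{BMS} gives results on inner derivations with $d$ implemented by a normal element. We show that the three alternatives persist for all derivations.

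All algebras are complex and unital, scalars are identified with multiples of $1$, and $Z(B)$ is the center of $B$. Representations of $C^*$-algebras are unital $*$-representations on Hilbert spaces. Once a representation $\pi$ is fixed, we write $x\xi$ for $\pi(x)\xi$. Linear functionals need not be continuous.

\section{Commutators with almost square-zero elements}

If $f$ is a linear functional and $f(\xi)=0$, then the operator $x:\eta\mapsto f(\eta)\xi$ satisfies $x^2=0$ and $xax=\alpha x$, where $\alpha=f(a\xi)$. These two relations alone force a cubic equation on $[a,x]$, and they need only hold approximately. The exact version with $\alpha=0$ occurs in the proof of \cite[Lemma 3.5]{BMS}.

\begin{lemma}\label{cubic}
Let $B$ be a Banach algebra, $a\in B$ and $\alpha\in\CC$. If a bounded sequence $(x_n)$ in $B$ satisfies $x_n^2\to0$ and $x_nax_n-\alpha x_n\to0$, then
$$[a,x_n]^3-\alpha^2[a,x_n]\to0.$$
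\end{lemma}

\begin{proof}
Put $t_n=ax_n-x_na$. The sequences
\begin{align*}
r_n&=(t_n+\alpha)x_n=ax_n^2-(x_nax_n-\alpha x_n),\\
s_n&=(t_n-\alpha)ax_n+x_na^2x_n=a(x_nax_n-\alpha x_n)
\end{align*}
tend to $0$. Hence so does
\[
(t_n^2-\alpha^2)(ax_n-x_na)=(t_n+\alpha)s_n-r_na^2x_n-(t_n-\alpha)r_na.\qedhere
\]
\end{proof}

\section{The result on von Neumann algebras}

Derivations of a von Neumann algebra are inner, so, as in \cite{BMS}, we take $d=[a,-]$ and $g=[b,-]$. Besides the spectral theorem we use three textbook facts.
\begin{itemize}
\item[(A)] An element of a $C^*$-algebra that is annihilated by every irreducible representation is $0$ \cite[Corollary 10.2.4]{KR}.
\item[(B)] If $\pi$ is an irreducible representation of a $C^*$-algebra $B$ on $H$, then every linear map from a finite dimensional subspace of $H$ into $H$ is the restriction of $\pi(w)$ for some $w\in B$. This is Kadison's transitivity theorem \cite[Theorem 10.2.1]{KR}.
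\item[(C)] A weak operator closed two-sided ideal of a von Neumann algebra $B$ equals $qB$ for a central projection $q$ \cite[Theorem 6.8.8]{KR}.
\end{itemize}

The spectral hypothesis enters only through the first lemma. The representation in it is not assumed to be normal.

\begin{lemma}\label{key}
Let $a,b$ be elements of a von Neumann algebra $B$ such that $\s([b,x])\subseteq\s([a,x])\cup\{0\}$ for all $x\in B$, and let $\pi$ be an irreducible representation of $B$ on $H$. If $\xi\in H$ and $f$ is a linear functional on $H$ with $f(\xi)=0$, then $\alpha=f(a\xi)$ and $\beta=f(b\xi)$ satisfy
$$\beta(\beta-\alpha)(\beta+\alpha)=0.$$
\end{lemma}

\begin{proof}
We may assume that $\xi\ne0$. By (B), some $w\in B$ agrees with the map $\eta\mapsto f(\eta)\xi$ on the span of $\xi,a\xi,b\xi$. Thus
\begin{equation}\label{w}
w\xi=0,\qquad wa\xi=\alpha\xi,\qquad wb\xi=\beta\xi.
\end{equation}
The positive element
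$$h=w^*w+(wa-\alpha)^*(wa-\alpha)$$
therefore satisfies $h\xi=0$. Let $e_n\in B$ be its spectral projection for the interval $[0,1/n]$, and put $x_n=e_nw$.

From $0\le1-e_n\le nh$ we get $e_n\xi=\xi$. Hence, by \eqref{w},
$$[b,x_n]\xi=be_nw\xi-e_nwb\xi=-\beta\xi.$$
So $-\beta\in\s([b,x_n])\subseteq\s([a,x_n])\cup\{0\}$, and the spectral mapping theorem gives
\begin{equation}\label{est}
|\beta^3-\alpha^2\beta|\le\bigl\|[a,x_n]^3-\alpha^2[a,x_n]\bigr\|\quad\text{for all $n$.}
\end{equation}

From $e_nhe_n\le1/n$ we get $\|we_n\|^2\le1/n$ and $\|(wa-\alpha)e_n\|^2\le1/n$. Hence
$$x_n^2=e_n(we_n)w\to0,\qquad x_nax_n-\alpha x_n=e_n(wa-\alpha)e_nw\to0.$$
By Lemma \ref{cubic}, the right-hand side of \eqref{est} tends to $0$.
\end{proof}

The next lemma will show that one of the three factors vanishes for all $\xi$ and $f$ at once.

\begin{lemma}\label{lin}
Let $c_0,c_1,c_2$ be nonscalar linear operators on a complex vector space $X$. Then there exist $\xi\in X$ and a linear functional $f$ on $X$ such that $f(\xi)=0$ and $f(c_i\xi)\ne0$ for $i=0,1,2$.
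\end{lemma}

\begin{proof}
Let $X'$ be the algebraic dual of $X$. For $v=(\xi,\varphi,\psi)\in X\times X'\times X'$ set
$$F_i(v)=\varphi(\xi)\psi(c_i\xi)-\psi(\xi)\varphi(c_i\xi).$$
A nonscalar operator has a nonzero vector that is not an eigenvector, so for each $i$ there is $v_i$ with $F_i(v_i)\ne0$. On the span of $v_0,v_1,v_2$ the functions $F_i$ are nonzero polynomials, so their product is nonzero at some point $(\xi,\varphi,\psi)$. Take this $\xi$ and $f=\varphi(\xi)\psi-\psi(\xi)\varphi$.
\end{proof}

We can now prove \cite[Theorem 4.4]{BMS}.

\begin{theorem}\label{main}
Suppose that elements $a,b$ of a von Neumann algebra $B$ satisfy $\s([b,x])\subseteq\s([a,x])\cup\{0\}$ for all $x\in B$. Then there are orthogonal central projections $p_1,p_2\in B$ such that $b-p_1a+p_2a\in Z(B)$.
\end{theorem}

\begin{proof}
Put $c_0=b$, $c_1=b-a$, $c_2=b+a$, and let $J_i$ be the two-sided ideal generated by $[c_i,B]$. By Lemmas \ref{key} and \ref{lin}, each irreducible representation maps some $c_i$ to a scalar, and so annihilates $J_i$. Hence $J_0J_1J_2=0$ by (A).

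By (C), the weak operator closure of $J_i$ is $q_iB$ for a central projection $q_i$. Multiplication is separately weak operator continuous, so $q_0q_1q_2=0$. Moreover, $(1-q_i)c_i$ is central, because $[(1-q_i)c_i,B]\subseteq(1-q_i)J_i=0$. Set $p_1=q_0(1-q_1)$ and $p_2=q_0q_1$. These projections are orthogonal, $p_1\le1-q_1$, and $p_2\le1-q_2$. Therefore
\[
b-p_1a+p_2a=(1-q_0)c_0+p_1c_1+p_2c_2\in Z(B).\qedhere
\]
\end{proof}

\section{A result on $C^*$-algebras}

A general $C^*$-algebra does not contain the projections $e_n$. We replace them by normal elements whose spectra lie on a suitable curve, and we replace the cubic equation by the factorization used in the proof of \cite[Lemma 2.2]{BMS}. A related use of a curve, in the commutative problem for products, appears in the proof of \cite[Theorem 3.1]{TSB}.

We need one further standard result, due to Kadison and Sakai: every derivation of a $C^*$-algebra of operators is implemented by an element of its weak operator closure \cite[Corollary 4.1.7]{Sak}.

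\begin{theorem}\label{cstar}
Let $B$ be a $C^*$-algebra on a Hilbert space, containing the identity operator, and let $\BB$ be its weak operator closure. If derivations $d,g$ of $B$ satisfy \eqref{S}, then there are orthogonal central projections $p_1,p_2\in\BB$ such that
$$g(x)=(p_1-p_2)d(x)\quad\text{for all $x\in B$.}$$
If $B$ is prime, then $g\in\{0,d,-d\}$.
\end{theorem}

\begin{proof}
Using the universal representation, write $d=[a,-]$ and $g=[b,-]$ with $a,b\in B^{**}$. Elements of $B$ have the same spectra in $B$ and in $B^{**}$. Fix an irreducible representation of $B$ and extend it to $B^{**}$, on the same Hilbert space. Let $\xi,f,\alpha,\beta$ be as in Lemma \ref{key}. We claim that again $\beta\in\{0,\alpha,-\alpha\}$.

Suppose not; in particular, $\xi\ne0$. The plane with two points removed is path connected, so there is a continuous function $k:[0,\infty)\to\CC$ such that $k(0)=1$, $k=0$ on $[1,\infty)$, and $\beta\pm\alpha k$ have no zeros. Choose $w\in B$ satisfying \eqref{w} and put
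$$h=w^*w+(d(w)+\alpha)^*(d(w)+\alpha),\qquad e_n=k(nh),\qquad x_n=e_nw.$$
These elements lie in $B$. By \eqref{w}, $d(w)\xi=-\alpha\xi$, so $h\xi=0$ and $e_n\xi=\xi$. As before, $g(x_n)\xi=-\beta\xi$, and \eqref{S} gives $-\beta\in\s(d(x_n))$ for all $n$. Since $\|e_n^*he_n\|\le n^{-1}\max|k|^2$, we also have
$$we_n\to0,\qquad wae_n-\alpha e_n=awe_n-(d(w)+\alpha)e_n\to0.$$

Call a bounded sequence in $B^{**}$ \emph{regular} if, from some index on, its terms are invertible and their inverses are bounded. Regularity is preserved by products and by adding a null sequence. For bounded sequences $(u_n)$ and $(v_n)$ it passes from $\beta-v_nu_n$ to $\beta-u_nv_n$, because
$$(\beta-uv)^{-1}=\beta^{-1}\bigl(1+u(\beta-vu)^{-1}v\bigr).$$
The sequences $\beta\pm\alpha e_n$ are regular by the choice of $k$. Hence so are $\beta\pm wae_n$, and then $\beta+ax_n$ and $\beta-x_na$. Now
$$\beta\bigl(\beta+d(x_n)\bigr)=(\beta+ax_n)(\beta-x_na)+ax_n^2a,$$
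and $x_n^2=e_n(we_n)w\to0$. So $\beta+d(x_n)$ is invertible for large $n$. This contradiction proves the claim.

Let $J_0,J_1,J_2$ be the ideals of $B$ generated by the ranges of $g$, $g-d$, $g+d$. The claim, Lemma \ref{lin} and (A) give $J_0J_1J_2=0$. If $B$ is prime, one of these ideals is therefore $0$. In general, the weak operator closure of $J_i$ is an ideal $q_i\BB$ of $\BB$, and $q_0q_1q_2=0$. With $p_1=q_0(1-q_1)$ and $p_2=q_0q_1$ we obtain
\[
g(x)-(p_1-p_2)d(x)=(1-q_0)g(x)+p_1(g-d)(x)+p_2(g+d)(x)=0.\qedhere
\]
\end{proof}

\begin{remark}
The projections cannot always be found in $B$, as \cite[Example 5.5]{BMS} shows. There $B=C([0,1],M_2(\CC))$, $a(t)=|1-2t|m$ and $b(t)=(1-2t)m$ for a nonscalar matrix $m$. Commutators of $2\times2$ matrices have symmetric spectra, so $d=[a,-]$ and $g=[b,-]$ satisfy \eqref{S}. However, $g\notin\{0,d,-d\}$, and the only central projections of $B$ are $0$ and $1$.
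\end{remark}

\end{document}
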